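\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\tG}{\widetilde\Gamma}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gen}{Gen}

\title{Universality of matrix product cokernels for any number of factors}
\author{Claude}
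\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma_k$ be the cokernel of a product of $k$ independent $n\times n$ matrices over $\Z_p$, whose entries are independent and lie in each residue class modulo $p$ with probability at most $1-\alpha$. Nguyen and Van Peski proved that the fluctuations of $\Gamma_k$ are universal when $k$ grows slowly with $n$. We prove this whenever $1\ll k\ll p^n$ and $n\alpha-\log n\to\infty$, and we show that neither the upper bound on $k$ nor the condition on $\alpha$ can be relaxed. Under the same hypotheses, the singular numbers converge to the reflecting Poisson sea jointly at several times.

For fixed $\alpha$ we show that the whole infinite trajectory $(\Gamma_k/p^d\Gamma_k)_{k\ge0}$ is within total variation distance $Cde^{-cn}$ of its Haar counterpart, with constants independent of $d$. Earlier comparisons incur an error at every factor. Ours incurs one only at those factors which change the group.
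\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}
Fix a prime $p$. Given independent random $n\times n$ matrices $A_1,A_2,\ldots$ over $\Z_p$, put
\[
M_k=A_k\cdots A_1,\qquad \Gamma_k=\Z_p^n/M_k\Z_p^n\cong\bigoplus_{j=1}^n\Z_p/p^{\lambda_j(k)}\Z_p .
\]
The exponents $\infty\ge\lambda_1(k)\ge\cdots\ge\lambda_n(k)\ge0$ are the \emph{singular numbers} of $M_k$, with $p^\infty=0$. We write $\rank(G)=\dim_{\F_p}G/pG$, so that $\rank(p^{i-1}\Gamma_k)=\#\{j:\lambda_j(k)\ge i\}$. The first $d$ of these ranks carry the same information as $\Gamma_k/p^d\Gamma_k$.

When the entries are Haar distributed on $\Z_p$, the model is exactly solvable. Van Peski \cite{VPlocal} showed that the ranks then equal $\log_pk+O(1)$ throughout the range $1\ll k\ll p^n$, and found the limit law of the bounded term. In \cite{VPsea} he identified the limit of the singular numbers as a process in $k$, an interacting particle system called the \emph{reflecting Poisson sea}.

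For other entry distributions, universality with $k$ fixed was proved in \cite{NVPfixed,HNVP}. For growing $k$ and entries distributed as a fixed $\xi$ which is nonconstant modulo $p$, the following is known.
\begin{itemize}
\item Nguyen and Van Peski \cite[Theorem 1.1]{NVP} proved that the limit law of the ranks is universal for $k=O(e^{(\log n)^{1-\epsilon}})$. They posed the problem of reaching $k=p^{cn}$ for some $c<1$.
\item M\'esz\'aros \cite[Theorem 1.4]{Mes} extended their theorem to $\log k=o(n)$.
\item Lvov \cite{LvProd} bounded the total variation distance between $(\Gamma_k/p^d\Gamma_k)_{k\le K}$ and its Haar counterpart by $C(d,\xi,\epsilon)Ke^{\epsilon n}\|\xi\|_2^n$, where $\|\xi\|_2^2=\sum_r\P(\xi\equiv r\bmod p)^2$. This reaches exponentially many factors. Since $\|\xi\|_2\ge p^{-1/2}$, it never goes beyond $K=p^{n/2}$, and it stops much earlier if $\xi$ is close to constant.
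\end{itemize}
In this paper we remove the restriction on the number of factors altogether. We also allow the entries to be as degenerate as universality permits.

\subsection{Rank fluctuations in the optimal range}

\begin{definition}
Let $0<\alpha\le1/2$. A random $\xi\in\Z_p$ is \emph{$\alpha$-balanced} if $\P(\xi\equiv r\bmod p)\le1-\alpha$ for all $r$. A random vector or matrix is \emph{$\alpha$-balanced} if its entries are independent and $\alpha$-balanced. They need not be identically distributed.
\end{definition}

For a finite abelian $p$-group $G$, let $n_{\max}(G)$ be the number of chains of subgroups from $0$ to $G$ in which every step has index $p$. For $\chi>0$, let $\cL_{d,p^{-1},\chi}$ be the random weakly decreasing vector in $\Z^d$ introduced in \cite{VPlocal}. By \cite[Proposition 5.3]{NVP} it is characterized by
\begin{equation}\label{eq:L}
\E\big[p^{\mu\cdot\cL_{d,p^{-1},\chi}}\big]=\frac{((p-1)\chi)^{|\mu|}}{|\mu|!}\,n_{\max}(G_{\mu'})\qquad(\mu_1\ge\cdots\ge\mu_d\ge0\text{ integers}).
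\end{equation}
Here $|\mu|=\sum\mu_i$, and $G_{\mu'}$ is the group killed by $p^d$ with $\rank(p^{i-1}G_{\mu'})=\mu_i$. We write $\lfloor x\rceil$ for the integer nearest to $x$, and we suppress the dependence of $A_k$ and $\Gamma_k$ on $n$.

\begin{theorem}\label{thm:ranks}
For each $n$ let $A_1,A_2,\ldots$ be independent $\alpha_n$-balanced $n\times n$ matrices, where
\begin{equation}\label{eq:sparse}
n\alpha_n-\log n\to\infty .
\end{equation}
Suppose that $k(n)\to\infty$ and $k(n)p^{-n}\to0$. Let $\zeta\in\R$, and let $n\to\infty$ along a subsequence on which $-\log_pk(n)\to\zeta$ in $\R/\Z$. Then for every $d\ge1$,
\begin{equation}\label{eq:conv}
\Big(\rank(p^{i-1}\Gamma_{k(n)})-\lfloor\log_pk(n)+\zeta\rceil\Big)_{1\le i\le d}\longrightarrow\cL_{d,p^{-1},p^{-\zeta}/(p-1)}
\end{equation}
in distribution.
\end{theorem}

The range of $k$ is the same as in the Haar case. Condition \eqref{eq:sparse} is the threshold for a single matrix, established by Shen \cite{ShenRoots} after work of Lee \cite{Lee} and Jung--Lee--Yu \cite{JLY}. Proposition \ref{prop:sharp} shows that both are optimal here: \eqref{eq:conv} fails if $k(n)p^{-n}$ stays away from $0$, and no constant lower bound on $n\alpha_n-\log n$ can replace \eqref{eq:sparse}.

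\begin{remark}
If $M_k$ is a nonsingular integer matrix, then $\Gamma_k$ is the $p$-primary part of its cokernel, which is the group studied in \cite{NVP,Mes}. In the ranges of those papers $M_k$ is nonsingular with probability tending to $1$, for instance by Theorem \ref{thm:all} below. In longer products singular factors do occur, and $\Gamma_k$ includes the resulting free part. This convention is forced. If $\P(\xi=0)>1/p$, then some factor is likely to have a zero row well before time $p^n$, and from then on discarding the free part would lower every rank in \eqref{eq:conv}.
\end{remark}

\subsection{Several times and arbitrarily long products}
Let $\tG_k$ denote $\Gamma_k$ in the case of Haar entries. Groups are regarded up to isomorphism, and $\dtv$ is the total variation distance between laws. The next result puts no upper bound on $k(n)$. In particular it covers the edge $k\asymp p^n$, where the smallest singular number starts to move.

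\begin{theorem}\label{thm:window}
Let the matrices be as in Theorem \ref{thm:ranks}, and let $k(n)\to\infty$ be arbitrary. For all fixed $d\ge1$ and $T\ge1$,
\[
\dtv\Big((\Gamma_k/p^d\Gamma_k)_{k(n)\le k\le Tk(n)},\ (\tG_k/p^d\tG_k)_{k(n)\le k\le Tk(n)}\Big)\longrightarrow0 .
\]
\end{theorem}

\begin{corollary}\label{cor:sea}
Let the matrices be as in Theorem \ref{thm:ranks}, and let $r_n$ be integers with $r_n\to\infty$ and $n-r_n\to\infty$. Then the process
\[
T\longmapsto\big(\lambda_{r_n+i}(\lfloor p^{r_n}T\rfloor)\big)_{i\in\Z},\qquad T\ge0,
\]
converges in finite-dimensional distribution to the reflecting Poisson sea of \cite{VPsea}, with parameter $1/p$ and zero initial condition.
\end{corollary}

For fixed $\alpha$ we can compare all times at once, with an exponentially small error.

\begin{theorem}\label{thm:all}
There are $C,c>0$, depending only on $p$ and $\alpha$, with the following property. If $A_1,A_2,\ldots$ are independent $\alpha$-balanced $n\times n$ matrices and $d,K\in\Z_{\ge1}\cup\{\infty\}$, then
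\[
\dtv\Big((\Gamma_k/p^d\Gamma_k)_{k\le K},\ (\tG_k/p^d\tG_k)_{k\le K}\Big)\le C\min(d,K)\,e^{-cn}.
\]
\end{theorem}

With $K=\infty$, this says that all singular numbers evolve as in the Haar case, for all time, until they reach a height exponential in $n$. With $d=\infty$, it says that the untruncated cokernels are universal for exponentially many steps. This includes the largest singular numbers, which results for fixed $d$ do not see.

\begin{remark}
Some exponential bound on $\min(d,K)$ is necessary. Let the entries be iid with $\P(\xi=0)=\rho>0$, and take $K=\lceil n\rho^{-n}\rceil$ and $d=nK$. With probability tending to $1$ the matrix $M_K$ is singular, while $\tG_K$ is killed by $p^{d-1}$ because $\E\log_p|\tG_K|=O(K)$. So the distance tends to $1$. We do not determine the best value of $c$. For fixed $d$ and short products, the explicit rate of \cite{LvProd} is better than ours.
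\end{remark}

\subsection{Methods}
For a finite abelian $p$-group $G$, the matrices drive a Markov chain $g\mapsto Ag$ on $G^n$. One step of this chain is nearly uniform, except from a small set of tuples, and the total discrepancy over all tuples is a small number $\eta$. Estimates of this kind go back to Wood \cite{Wood}. Applying them at each step separately loses a factor $(1+\eta)^k$, which is what limits $k$.

We use instead that the discrepancy \emph{contracts}: whatever the present tuple, the expected discrepancy of the next one is smaller by a factor $\eta$, up to a term of the right size. Conservation of mass controls the main term. Together these give the moments of $\Gamma_k$ for all $k\ll p^n$, and the rescaled moment method of \cite{NVP} turns them into Theorem \ref{thm:ranks}.

For the other two theorems we follow the row span of $M_k$ modulo $p^d$. As in \cite{LvProd} we replace the factors by Haar matrices one at a time. The contraction bounds the total cost in terms of the number of \emph{changes} of the row span, which is at most $nd$.

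Theorem \ref{thm:all} also needs an estimate for one matrix which is uniform in $d$. An exponential rate for the cokernel of one iid matrix over $\Z_p$ is the subject of a preprint of Maples \cite{Maples}. We need row spans and non-identically distributed entries, and we give a complete proof. It combines the row replacement of Lvov \cite{LvRings} (see also \cite{ShenSym}) with the methods of Hal\'asz \cite{Hal} and Kahn--Koml\'os--Szemer\'edi \cite{KKS}, which were brought to this subject in \cite{Maples,NW}.

\subsection{Outline}
Section \ref{sec:single} bounds the discrepancy of one matrix. Section \ref{sec:moments} computes moments and proves Theorem \ref{thm:ranks} and its optimality. Section \ref{sec:compare} contains the comparison with Haar products and the proofs of Theorem \ref{thm:window} and Corollary \ref{cor:sea}. Section \ref{sec:span} treats the row span of one matrix over $\Z_p$ and proves Theorem \ref{thm:all}.

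\section{Supporting lemmas for a single matrix}\label{sec:single}

All finite groups below are abelian $p$-groups, so matrices over $\Z_p$ act on $G^n$. For $f\in G^n$ let $\langle f\rangle$ be the subgroup generated by its coordinates, and let $\Gen(H)=\{f\in H^n:\langle f\rangle=H\}$. The notation $x=y\pm z$ means $|x-y|\le z$. We always put
\[
\beta=\alpha(1-\alpha).
\]

\subsection{Fourier coefficients}
Identify $\T=\mathbb Q_p/\Z_p$ with the $p$-power torsion of $\R/\Z$, and let $\T_i$ be its subgroup of order $p^i$. Write $e(x)=e^{2\pi\sqrt{-1}x}$, and let $\|x\|$ be the distance to the nearest integer. Let $\xi$ be $\alpha$-balanced and let $\xi'$ be an independent copy. Let $u$ have the law of $\xi-\xi'$ conditioned to be a unit. This law is symmetric. Define
\[
\phi(x)=\E[1-\cos2\pi ux]\in[0,2],\qquad x\in\T .
\]

\begin{lemma}\label{lem:phi}
The following hold for all $i\ge1$.
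\begin{enumerate}
\item[(a)] $|\E\,e(\xi x)|\le e^{-\beta\phi(x)}$, and the average of $\phi$ over $\T_i$ is $1$.
\item[(b)] $\phi(x)\ge8p^{-2i}$ for nonzero $x\in\T_i$.
\item[(c)] $\sqrt{\phi(x+y)}\le\sqrt{\phi(x)}+\sqrt{\phi(y)}$.
\item[(d)] For $y>0$, the proportion of $x\in\T_i$ with $\phi(x)\le y$ is at most $2(\sqrt y+p^{-i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\P(\xi\equiv\xi'\bmod p)\le\alpha^2+(1-\alpha)^2=1-2\beta$. Hence $|\E\,e(\xi x)|^2=\E\cos2\pi(\xi-\xi')x\le1-2\beta\phi(x)$. Since units permute $\T_i$, this gives (a). Part (b) follows from $\phi(x)\ge8\E\|ux\|^2$, and (c) follows from $\phi(x)=\frac12\E|1-e(ux)|^2$ and Minkowski's inequality. If $\phi(x)\le y$, then $\|ux\|\le\sqrt y/2$ with probability at least $1/2$. For each fixed unit $u$, this inequality holds for a proportion at most $\sqrt y+p^{-i}$ of $\T_i$. This proves (d).
\end{proof}

\subsection{Codes and non-codes}

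\begin{definition}
For a random $n\times n$ matrix $A$ and $f\in\Gen(G)$, the \emph{discrepancy} of $f$ is
\[
\eps_A(f)=\max_{f'\in G^n}\big|\P(Af=f')-|G|^{-n}\big| .
\]
It depends only on $f$ and the law of $A$. Let $\eta_{n,\alpha}(G)$ be the supremum of $\sum_{f\in\Gen(G)}\eps_A(f)$ over all $\alpha$-balanced $A$.
\end{definition}

\begin{lemma}\label{lem:eta}
Fix $G$.
\begin{enumerate}
\item[(i)] For fixed $\alpha$ we have $\eta_{n,\alpha}(G)\le Ce^{-cn}$, where $C,c>0$ depend on $G$ and $\alpha$.
\item[(ii)] Under \eqref{eq:sparse} we have $\eta_{n,\alpha_n}(G)\to0$.
\end{enumerate}
\end{lemma}

Part (i) is due to Wood \cite{Wood}, in the form given in \cite{Mes}. Part (ii) is a version, uniform in the target $f'$, of moment estimates in \cite{JLY,ShenRoots}. The convexity bound \eqref{eq:q} below appears in \cite[Lemma 2.6]{ShenRoots}. We prove the two parts together.

\begin{proof}
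Let $|G|=p^\ell>1$, let $\tau>0$ be a small constant to be chosen, and let $\phi_{ab}$ be the function attached to the $(a,b)$ entry of $A$. For $H\le G$ and $J\subset[n]$, call $f\in H^J$ a \emph{code} if each proper subgroup of $H$ misses at least $\tau n$ of its coordinates. Put
\[
S(f)=\sum_{a=1}^n\ \sum_{0\ne\omega\in\Hom(H,\T)}\exp\Big(-\beta\sum_{b\in J}\phi_{ab}(\omega f_b)\Big),\qquad
Z(H,J)=|H|^{-|J|}\sum_{f\text{ a code}}(e^{S(f)}-1).
\]
Let $A_J$ consist of the columns of $A$ indexed by $J$. Fourier inversion in each row gives
\begin{equation}\label{eq:code}
|H|^n\,\P(A_Jf=f')=1\pm(e^{S(f)}-1)\qquad\text{for all }f'\in H^n .
\end{equation}
By Lemma \ref{lem:phi}(b), every code satisfies
\begin{equation}\label{eq:Scode}
S(f)\le n|G|e^{-c_1\beta n},\qquad c_1=8\tau/|G|^2 .
\end{equation}

Given $f\in\Gen(G)$, choose $H\le G$ to minimize $\#\{b:f_b\notin H\}+\tau n\log_p|H|$. Put $J=\{b:f_b\in H\}$ and $w=n-|J|$. By minimality, $f_J\in H^J$ is a code and $w\le\ell\tau n$. By \eqref{eq:code}, the tuples with $H=G$ have total discrepancy at most $Z(G,[n])$.

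If $H\ne G$, then $w\ge1$. Fix a row $a$. For $\omega\in\Hom(G/H,\T)$, the sum $\sum_{b\notin J}\phi_{ab}(\omega f_b)$ lies in $[0,2w]$, and its average over $\omega$ is $w$ by Lemma \ref{lem:phi}(a). By Fourier inversion and convexity of the exponential, the $a$th coordinate of $A_{J^c}f_{J^c}$ lies in any given coset of $H$ with probability at most
\begin{equation}\label{eq:q}
q(w)=\tfrac12(1+e^{-2\beta w}).
\end{equation}
Conditioning on $A_{J^c}$ and using \eqref{eq:code}, we get $\eps_A(f)\le\max_{f'}\P(Af=f')\le q(w)^n|H|^{-n}e^{S(f_J)}$. Let $Z_w$ be the maximum of $Z(H,J)$ over $H\le G$ and $|J|=n-w$. Then
\begin{equation}\label{eq:master}
\sum_{f\in\Gen(G)}\eps_A(f)\le Z_0+C_G\sum_{1\le w\le\ell\tau n}\binom nw|G|^wq(w)^n(1+Z_w).
\end{equation}
For any $\Lambda>1$ we can choose $\tau$ so that $\sum_{w\le\ell\tau n}\binom nw|G|^w\le\Lambda^n$. For (i), take $\Lambda=q(1)^{-1/2}$ and note that $Z_w\le Ce^{-cn}$ by \eqref{eq:Scode}.

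For (ii), take $\Lambda=3/2$. Decreasing $\alpha_n$ if necessary, we may assume that $\log n\le\beta n\le\frac32\log n$ and that $z:=ne^{-\beta n}\to0$. By \eqref{eq:Scode}, codes have $S(f)\le|G|n^{1-c_1}$, so $1+Z_w\le e^{o(n)}$. For $w>1/\beta$ we have $q(w)<0.6$, so these $w$ contribute at most $0.9^ne^{o(n)}$ to \eqref{eq:master}.

Now let $0\le w\le1/\beta$, and let $f$ be uniform in $H^J$. For each $a$ and each $\omega\ne0$, the variables $\phi_{ab}(\omega f_b)$ are independent, lie in $[0,2]$ and have mean $1$. By Hoeffding's inequality, their sum is less than $|J|-1/\beta$ with probability at most $\exp(-n/(5\log^2n))$. If this happens for no pair $(a,\omega)$, then $S(f)\le e^2|G|z$. Therefore
\[
Z_w\le\exp(e^2|G|z)-1+n|G|\exp\Big(|G|n^{1-c_1}-\frac n{5\log^2n}\Big)=o(1).
\]
Finally, $q(w)=e^{-\beta w}\cosh(\beta w)\le\exp(-\beta w+\beta^2w^2/2)$. So for $1\le w\le1/\beta$ and large $n$,
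\[
\binom nw|G|^wq(w)^n\le\Big(e|G|z\,\frac{e^{n\beta^2w/2}}w\Big)^w\le(e^2|G|z)^w .
\]
The last step holds because the convex function $n\beta^2w/2-\log w$ is at most $1$ at both $w=1$ and $w=1/\beta$. The sum of these terms tends to $0$.
\end{proof}

\section{Counting homomorphisms}\label{sec:moments}

\subsection{Moments of long products}

\begin{proposition}\label{prop:moments}
Let $|G|=p^\ell$ and $n\ge\ell$, and suppose that $\eta:=\max_{H\le G}\eta_{n,\alpha}(H)\le1/2$. If $A_1,A_2,\ldots$ are independent and $\alpha$-balanced, then for all $k\ge1$,
\[
\E[\#\Hom(\Gamma_k,G)]=k^\ell\Big(\frac{n_{\max}(G)}{\ell!}+O\big(\eta+k^{-1/2}+kp^{-n}\big)\Big).
\]
The implied constant depends only on $G$.
\end{proposition}

\begin{proof}
For $f\in G^n$ let $\pi_k(f)=\E\,\#\{g\in G^n:M_kg=f\}$, so that $\pi_0\equiv1$. A matrix and its transpose have the same Smith form, so the moment we want is $\pi_k(0)$. For $H\le G$ put
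\[
a_k(H)=|H|^{-n}\sum_{f\in\Gen(H)}\pi_k(f),\qquad b_k(H)=\max_{f\in\Gen(H)}\pi_k(f),\qquad\vartheta_H=\frac{|\Gen(H)|}{|H|^n}=1-O(p^{-n}).
\]
By the definition of $\eta$, for every $f'\in H^n$,
\begin{equation}\label{eq:flow}
\sum_{f\in\Gen(H)}\pi_k(f)\,\P(A_{k+1}f=f')=a_k(H)\pm\eta\,b_k(H).
\end{equation}
We use this in two ways. First, summing over the subgroups which contain $\langle f'\rangle$ gives
\begin{equation}\label{eq:point}
\pi_{k+1}(f')=\sum_{H'\supseteq\langle f'\rangle}\big(a_k(H')\pm\eta\,b_k(H')\big).
\end{equation}
Second, the mass of $\Gen(H)$ changes only by what enters from larger subgroups and what leaves for $H^n\setminus\Gen(H)$. Thus
\begin{equation}\label{eq:mass}
a_{k+1}(H)-a_k(H)=\vartheta_H\sum_{H'\supsetneq H}\big(a_k(H')\pm\eta\,b_k(H')\big)-(1-\vartheta_H)\big(a_k(H)\pm\eta\,b_k(H)\big),
\end{equation}
where the subtracted term is nonnegative.

Write $[G:H]=p^h$. We claim that $a_k(H)\le b_k(H)=O((k+1)^h)$. Suppose this holds for all larger subgroups. Then \eqref{eq:mass} gives $a_k(H)=O((k+1)^h)$. Next, \eqref{eq:point} gives $b_{k+1}(H)\le O((k+1)^h)+\frac12b_k(H)$, and the claim follows.

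Let $c(H)$ be the number of chains from $H$ to $G$ with all steps of index $p$, and let $\epsilon_k=\eta+(k+1)^{-1/2}+(k+1)p^{-n}$. We show by induction on $h$ that
\begin{equation}\label{eq:asym}
a_k(H)=c(H)\frac{k^h}{h!}+O\big(\epsilon_k(k+1)^h\big).
\end{equation}
For $h=0$, \eqref{eq:mass} gives $a_k(G)=1-O((k+1)p^{-n})$. For $h\ge1$, inserting the claim and the inductive hypothesis into \eqref{eq:mass} gives
\[
a_{k+1}(H)-a_k(H)=\sum_{[H':H]=p}a_k(H')+O\big(\epsilon_k(k+1)^{h-1}\big)=c(H)\frac{k^{h-1}}{(h-1)!}+O\big(\epsilon_k(k+1)^{h-1}\big).
\]
Summing over $k$ proves \eqref{eq:asym}. The case $H=0$ is the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ranks}}
We use the following case of the rescaled moment method \cite[Theorem 1.2 and Section 5]{NVP}. It is also stated in this form in \cite{Mes}.

\begin{theorem}[Nguyen--Van Peski]\label{thm:NVP}
Let $G_n$ be random finite abelian $p$-groups, and suppose that $-\log_pk_n\to\zeta$ in $\R/\Z$. Suppose that $k_n^{-\ell}\,\E[\#\Hom(G_n,G)]\to n_{\max}(G)/\ell!$ for every $\ell$ and every $G$ of order $p^\ell$ killed by $p^d$. Then $(\rank(p^{i-1}G_n)-\lfloor\log_pk_n+\zeta\rceil)_{i\le d}$ converges in distribution to $\cL_{d,p^{-1},p^{-\zeta}/(p-1)}$.
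\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ranks}]
Apply Theorem \ref{thm:NVP} to $G_n=\Gamma_{k(n)}/p^d\Gamma_{k(n)}$. Its hypothesis holds by Proposition \ref{prop:moments} and Lemma \ref{lem:eta}(ii).
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] If $k(n)p^{-n}$ is bounded away from $0$, then \eqref{eq:conv} fails for $d=1$.
\item[(ii)] Let $\alpha_n=(\log n+c_0)/n$ with $c_0$ a sufficiently large constant. Let the entries be iid, equal to $0$ with probability $1-\alpha_n$ and otherwise uniform on $\{1,\ldots,p-1\}$. Then \eqref{eq:conv} fails for $d=1$, for every $k(n)\to\infty$ with $k(n)p^{-n}\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), the left side of \eqref{eq:conv} is bounded above by a constant. The right side is not, because $n_{\max}((\Z/p\Z)^m)\ge p^{\binom m2}$ makes its moments \eqref{eq:L} grow faster than exponentially in $m$.

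For (ii), Lemma \ref{lem:eta}(ii) and a diagonal argument show that if $c_0$ is large, then $\eta_{n,\alpha_n}\le1/4$ for both $\Z/p\Z$ and $(\Z/p\Z)^2$ and all large $n$. Put $Y_n=p^{\rank\Gamma_{k(n)}}/k(n)$. By Proposition \ref{prop:moments}, $\E Y_n^2$ is bounded. So \eqref{eq:conv} and \eqref{eq:L} would imply $\E Y_n\to1$.

Take $G=\Z/p\Z$ in the proof of Proposition \ref{prop:moments}, and let $k\le k(n)$. Then $1-o(1)\le a_k(G)\le1$. By \eqref{eq:point} we get $b_k(G)\le4/3$, and then $\pi_k(f)\ge2/3-o(1)$ for all $f\ne0$. The entries have nonnegative Fourier coefficients modulo $p$, so $\P(Af=0)\ge p^{-n}$ for all $f$. If $f$ has one nonzero coordinate, then $\P(Af=0)=(1-\alpha_n)^n\sim e^{-c_0}/n$. Hence for large $n$,
\[
\pi_{k+1}(0)-\pi_k(0)=\sum_{f\ne0}\pi_k(f)\P(Af=0)\ge a_k(G)+\big(\tfrac23-o(1)\big)e^{-c_0}\ge1+\tfrac12e^{-c_0}.
\]
Thus $\E Y_n\ge1+\frac12e^{-c_0}$, a contradiction.
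\end{proof}

\section{Comparison with Haar products}\label{sec:compare}

\subsection{Set-up}
Let $G$ be a finite abelian $p$-group, now of arbitrary size, and fix $g_0\in G^n$. Let $A_1,A_2,\ldots$ be independent and $\alpha$-balanced, and put
\[
g_k=A_kg_{k-1},\qquad H_k=\langle g_k\rangle .
\]
The subgroups $H_k$ decrease. If $U$ is a Haar matrix and $\langle g\rangle=H$, then the coordinates of $Ug$ are independent and uniform in $H$. So for Haar matrices $(H_k)$ is a Markov chain, which we call the \emph{Haar chain}. Its transition law $Q(H,\cdot)$ is that of the subgroup generated by $n$ independent uniform elements of $H$.

For $0\ne H\le H_0$ put $\kappa(H)=p^{\rank(H)-n}\le1$, and put $\kappa(0)=0$. The function $\kappa$ does not increase on passing to a subgroup. If $m=\rank(H)$, then $Q(H,H)=\prod_{i<m}(1-p^{i-n})$, and $H$ has at most $p^{im}$ subgroups of index $p^i$. Hence
\begin{equation}\label{eq:kappa}
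1-Q(H,H)\ge\kappa(H)/p,\qquad\sum_{[H:L]=p^i}[H:L]^{-n}\le\kappa(H)^i\quad(i=1,2).
\end{equation}

Two quantities measure the quality of a single matrix. In this section, $\eta$ is the maximum of $\eta_{n,\alpha}$ over the three groups of order $p$ or $p^2$. Further, $\delta_j$ is the supremum over $\alpha$-balanced $A$ of the total variation distance between the row spans of $A$ and $U$, viewed as subgroups of $(\Z/p^j\Z)^n$. We put $\delta=\sup_j\delta_j$.

\begin{proposition}\label{prop:compare}
Let $\ell\ge1$. Stop both $(H_k)_{k\ge0}$ and the Haar chain started from $H_0$ at the first time, if any, when the index in $H_0$ is at least $p^\ell$. The total variation distance between the two stopped trajectories is at most $C_p\,\ell\,\theta$, where
\[
\theta=\eta+\min\big(\kappa(H_0),\sqrt\delta\big).
\]
\end{proposition}

\begin{proof}
We may assume that $\theta$ is smaller than a constant depending on $p$. Let $\mathcal F_k$ be generated by $A_1,\ldots,A_k$, and let $\sigma$ be the stopping time. Put $\kappa_k=\kappa(H_k)$ and
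\[
\Delta_k=\dtv\big(\operatorname{Law}(H_{k+1}\mid\mathcal F_k),\,Q(H_k,\cdot)\big),\qquad
\Phi_k=\sum_{[H_k:L]\in\{p,p^2\}}\eps_{A_{k+1}}(g_k\bmod L).
\]
Fix a finite horizon $N$, and let $\Sigma_\Delta=\E\sum_{k<\min(\sigma,N)}\Delta_k$. Define $\Sigma_\kappa$ and $\Sigma_\Phi$ in the same way. All three are finite.

Consider the hybrid process which uses $A_1,\ldots,A_k$ and then Haar matrices. The $k$th and $(k+1)$st stopped hybrids are within distance $\E[\Delta_k\mathbf 1_{k<\sigma}]$ of each other. So the distance up to time $N$ is at most $\Sigma_\Delta$. It suffices to bound $\Sigma_\Delta$ uniformly in $N$, since the distance between infinite trajectories is the supremum of those over finite horizons.

\smallskip
\noindent\textbf{One step.} The group $H_{k+1}$ is the image of the row span of $A_{k+1}$ under the map $x\mapsto\sum_bx_b(g_k)_b$. Therefore
\begin{equation}\label{eq:Deltadelta}
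\Delta_k\le\delta .
\end{equation}
For a second bound, let $\mu$ and $\nu$ be the two laws in the definition of $\Delta_k$, and let $\bar\mu(L)$ and $\bar\nu(L)$ be the masses they give to the set of subgroups of $L$. Then $\bar\nu(L)=[H_k:L]^{-n}$ and $|\bar\mu(L)-\bar\nu(L)|\le\eps_{A_{k+1}}(g_k\bmod L)$. Every proper subgroup of a group lies in one of index $p$, and a subgroup of index $p^2$ lies in at most $p+1$ subgroups of index $p$. It follows that
\begin{align*}
\Delta_k\le\sum_{L\ne H_k}|\mu(L)-\nu(L)|&\le\sum_{[H_k:L]=p}|\bar\mu(L)-\bar\nu(L)|+(p+2)\sum_{[H_k:L]=p^2}\big(\bar\mu(L)+\bar\nu(L)\big)\\
&\le(p+2)(\Phi_k+2\kappa_k^2).
\end{align*}
Since $\min(\delta,\kappa_k^2)\le\theta\kappa_k$, the two bounds together give
\begin{equation}\label{eq:S1}
\Sigma_\Delta\le(p+2)(\Sigma_\Phi+2\theta\Sigma_\kappa).
\end{equation}

\smallskip
\noindent\textbf{Counting changes.} There are at most $\ell$ times $k<\sigma$ with $H_{k+1}\ne H_k$. By \eqref{eq:kappa}, such a change has conditional probability at least $\kappa_k/p-\Delta_k$. Hence
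\begin{equation}\label{eq:S2}
\Sigma_\kappa\le p(\ell+\Sigma_\Delta).
\end{equation}

\smallskip
\noindent\textbf{Contraction.} Identify each quotient $H_k/L$ in the definition of $\Phi_k$ with one of the three groups of order $p$ or $p^2$. Distinct $L$ give distinct generating tuples $g_k\bmod L$, because the tuple determines the quotient map. So $\Phi_k\le3\eta$ always. We use this bound at time $0$ and immediately after each change.

If there is no change, then $g_{k+1}\bmod L$ generates $H_k/L$ for every $L$. By \eqref{eq:kappa},
\begin{align*}
\E\big[\Phi_{k+1}\mathbf 1_{H_{k+1}=H_k}\mid\mathcal F_k\big]
&\le\sum_{[H_k:L]\in\{p,p^2\}}\big([H_k:L]^{-n}+\eps_{A_{k+1}}(g_k\bmod L)\big)\sum_{f\in\Gen(H_k/L)}\eps_{A_{k+2}}(f)\\
&\le\eta(2\kappa_k+\Phi_k).
\end{align*}
Summing over $k$ gives
\begin{equation}\label{eq:S3}
\Sigma_\Phi\le3\eta(\ell+1)+\eta(2\Sigma_\kappa+\Sigma_\Phi).
\end{equation}

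As $\eta\le\theta\le1/2$, \eqref{eq:S3} yields $\Sigma_\Phi\le12\theta\ell+4\theta\Sigma_\kappa$. Then \eqref{eq:S1} and \eqref{eq:S2} give $\Sigma_\Delta\le C\theta(\ell+\Sigma_\Delta)$ with $C$ depending only on $p$. For $C\theta\le1/2$ we conclude that $\Sigma_\Delta\le2C\theta\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:window}}\label{sub:window}
Take $G=(\Z/p^d\Z)^n$ and let $g_0$ be its standard basis. Then $H_k$ is the row span of $M_k$ modulo $p^d$. By Smith normal form, the isomorphism types of $H_k$ and $\Gamma_k/p^d\Gamma_k$ determine each other, and
\begin{equation}\label{eq:dictionary}
\log_p|H_k|=\sum_{i=1}^d\big(n-\rank(p^{i-1}\Gamma_k)\big),\qquad\kappa(H_k)\le p^{-\rank(p^{d-1}\Gamma_k)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:window}]
By Lemma \ref{lem:eta}(ii) we can choose integers $s=s(n)\to\infty$ with $s\eta\to0$ and $s\le\min(n/2,k(n)^{1/4})$. Put $k_1=\lfloor Tk(n)\rfloor$. It is enough to prove the theorem along a further subsequence of any given subsequence, so we may assume that one of the following holds.
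\begin{enumerate}
\item[(a)] $k(n)p^{-n}\to0$ and $\log_pk(n)$ converges in $\R/\Z$. We then put $k_0=k(n)$.
\item[(b)] $k(n)p^{-n}$ is bounded away from $0$. We then put $k_0=p^{n-s}$, which is at most $k(n)$ for large $n$.
\end{enumerate}
In both cases Theorem \ref{thm:ranks} applies at time $k_0$, to our matrices and also to Haar matrices. On the discrete set $\Z^d$, convergence in distribution implies convergence in total variation. So the laws of the isomorphism type of $H_{k_0}$ in the two models are at distance $o(1)$.

Moreover, with probability $1-o(1)$,
\[
\kappa(H_{k_0})\le k_0^{-1/2}\qquad\text{and}\qquad[H_{k_0}:H_{k_1}]<p^{2ds}.
\]
The first inequality follows from \eqref{eq:dictionary} and Theorem \ref{thm:ranks}. For the second, in case (a) the theorem also applies at time $k_1$, so $\log_p[H_{k_0}:H_{k_1}]$ is tight. In case (b), $\log_p|H_{k_0}|-ds$ is tight.

Condition on $A_1,\ldots,A_{k_0}$ and apply Proposition \ref{prop:compare} from time $k_0$ with $\ell=2ds$. On the event $\kappa(H_{k_0})\le k_0^{-1/2}$, its bound is $O(s\eta+sk_0^{-1/2})=o(1)$. With probability $1-o(1)$ the process is not stopped by time $k_1$. Hence $(H_k)_{k_0\le k\le k_1}$ is within $o(1)$ of the Haar chain started from $H_{k_0}$. The isomorphism types along the Haar chain form a Markov chain, and we have seen that the two initial laws are within $o(1)$. The theorem follows.
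\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sea}]
For Haar entries the statement is \cite[Theorem 1.2]{VPsea}, and the limit has finite coordinates. Fix times $0<T_1<\cdots<T_m$. The event that finitely many singular numbers take prescribed finite values at the times $\lfloor p^{r_n}T_i\rfloor$ is determined by the groups $\Gamma_k/p^d\Gamma_k$ at those times, for a large enough fixed $d$. Apply Theorem \ref{thm:window} with $k(n)=\lfloor p^{r_n}T_1\rfloor$ and $T=2T_m/T_1$.
\end{proof}

\section{Row spans over $\Z_p$ and the proof of Theorem \ref{thm:all}}\label{sec:span}

In this section $\alpha$ is fixed, all constants depend only on $p$ and $\alpha$, and $n$ is large. The missing ingredient is a bound on $\delta=\sup_j\delta_j$.

\begin{proposition}\label{prop:delta}
We have $\delta\le Ce^{-cn}$.
\end{proposition}

For a matrix $B$ with $n$ columns, let $\ker_jB=\{t\in\T_j^n:Bt=0\}$. This is the character group of the quotient of $(\Z/p^j\Z)^n$ by the row span of $B$. In particular, $\ker_jB$ and the row span modulo $p^j$ determine each other. For an $\alpha$-balanced vector $X$ whose entries have functions $\phi_1,\ldots,\phi_n$, put
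\[
\psi_X(t)=\beta\sum_{b=1}^n\phi_b(t_b),\qquad t\in\T^n .
\]
This depends only on the law of $X$. By Lemma \ref{lem:phi}, $|\E\,e(X\cdot t)|\le e^{-\psi_X(t)}$ and $\sqrt{\psi_X}$ is subadditive.

\subsection{Kernel vectors are unstructured}

\begin{lemma}\label{lem:kernel}
There are $\gamma,\epsilon\in(0,1/2)$ with the following property. Let $B$ be an $\alpha$-balanced $(n-1)\times n$ matrix, let $X$ be an $\alpha$-balanced vector, and let $p^j\le e^{\epsilon n}$. Then
\[
\P\big(|\ker_jB|\le2^n\text{ and }\psi_X(t)<\gamma n\text{ for some }0\ne t\in\ker_jB\big)\le Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
We divide the possible vectors $t$ into three kinds.

\smallskip
\noindent\textbf{Sparse vectors.} A nonzero $t\in\T_1^n$ has $\P(Bt=0)\le(1-\alpha)^{n-1}$. Choose $\tau>0$ so that at most $(1-\alpha)^{-n/2}$ vectors of $\T_1^n$ have fewer than $\tau n$ nonzero coordinates. Call a vector $t$ of order $p^i>1$ \emph{spread} if $p^{i-1}t$ has at least $\tau n$ nonzero coordinates. By a union bound, with probability $1-Ce^{-cn}$ every nonzero element of $\ker_jB$ is spread. We consider only spread vectors from now on.

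Put $\gamma_0=8\beta\tau/p^2$. By Lemma \ref{lem:phi}(b), a spread $t$ of order $p^i$ and any $\alpha$-balanced $X'$ satisfy
\begin{equation}\label{eq:spread}
\psi_{X'}(p^{i-1}t)\ge\gamma_0n,\qquad\psi_{X'}(t)\ge\gamma_0p^{-2i}n .
\end{equation}
Let $X_1,\ldots,X_{n-1}$ be the rows of $B$, and put
\[
R(t)=\max_a\sum_{s\in\Z/p^i\Z}e^{-\psi_{X_a}(st)}\in[1,p^i].
\]
By Fourier inversion, $\P(X_a\cdot t=0)\le p^{-i}R(t)$ for every $a$.

\smallskip
\noindent\textbf{Vectors with $R(t)\le2$.} Take $\gamma=\min(\gamma_0p^{-16},2^{-17}\beta)$, and suppose that $\psi_X(t)<\gamma n$. By \eqref{eq:spread}, $t$ has order $p^i$ with $i>8$. At least half of its coordinates satisfy $\phi_b(t_b)\le2\gamma/\beta\le2^{-16}$. By Lemma \ref{lem:phi}(d), each of these coordinates is confined to a proportion at most $2^{-6}$ of $\T_i$. So there are at most $2^n2^{-3n}p^{in}$ such vectors of order $p^i$. The probability that $\ker_jB$ contains one with $R(t)\le2$ is at most
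\[
\sum_{i\le j}4^{-n}p^{in}(2p^{-i})^{n-1}\le p^j2^{-n}\le e^{-cn}.
\]

\smallskip
\noindent\textbf{Vectors with $R(t)>2$.} Sort these vectors by their order $p^i$, by a row $a$ which attains the maximum in $R(t)$, and by the integer $h$ with $2^h<R(t)\le2^{h+1}$. There are $O(n^3)$ classes. Fix a class $\mathcal C$, and put $\rho=2^{h+1}p^{-i}\ge p^{-j}$ and $\psi=\psi_{X_a}$. Every row of $B$ is orthogonal to a given $t\in\mathcal C$ with probability at most $\rho$. We first construct a random vector for which this probability is much larger.

Let $N=2^{12}$ and $\beta'=\beta/N^2$. Let $u_b$ be the random unit attached to the $b$th entry of $X_a$. Let $Y$ have independent entries, the $b$th being the sum of a Poisson$(\beta')$ number of independent copies of $u_b$. Then $Y$ is $\alpha'$-balanced with $\alpha'=\beta'e^{-\beta'}$, and $\E\,e(Y\cdot t)=e^{-\psi(t)/N^2}$. We take $\epsilon\le\min(\alpha'/2,\gamma_0/(2N^2))$, and claim that
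\begin{equation}\label{eq:halasz}
\P(Y\cdot t=0)\ge2^9\rho\qquad\text{for all }t\in\mathcal C .
\end{equation}

For $v\ge0$ let $S_v=\{s\in\Z/p^i\Z:\psi(st)\le v\}$, which contains $0$. By subadditivity of $\sqrt\psi$, the $N$-fold sumset of $S_v$ lies in $S_{N^2v}$. Suppose that $v<v_0:=\gamma_0n/N^2$. By \eqref{eq:spread} the sumset does not contain $p^{i-1}$, so it contains no nontrivial subgroup. As it contains $0$, its stabilizer is trivial. Kneser's theorem \cite[Theorem 5.5]{TV} implies that an $N$-fold sumset of $S$ with trivial stabilizer has at least $N|S|-(N-1)$ elements. Thus $|S_v|-1\le|S_{N^2v}|/N$ for $v<v_0$, and
\[
R(t)-1=\int_0^\infty e^{-v}(|S_v|-1)\,dv\le\frac1N\int_0^\infty e^{-v}|S_{N^2v}|\,dv+p^ie^{-v_0}\le\frac{p^i}N\,\P(Y\cdot t=0)+\frac12 .
\]
Since $R(t)-3/2\ge R(t)/4\ge p^i\rho/8$, this proves \eqref{eq:halasz}.

Let $\mathcal E$ be the event that $|\ker_jB|\le2^n$ and $\ker_jB$ meets $\mathcal C$. Let $m=\lfloor n/2\rfloor$, and let $Y_1,\ldots,Y_m$ be copies of $Y$, independent of each other and of $B$. Given $B$ in $\mathcal E$, choose $t\in\mathcal C\cap\ker_jB$. In a subspace of $\F_p^n$ of dimension $v\le n/2$, some $v$ coordinates determine the others. So $Y\bmod p$ lies in such a subspace with probability at most $(1-\alpha')^{n/2}\le p^{-j}\le\rho$. Exposing the $Y_r$ in turn and using \eqref{eq:halasz}, we see that with conditional probability at least $(2^8\rho)^m$ they are all orthogonal to $t$ and are linearly independent modulo $p$.

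Suppose this happens. Let $W\le\Z_p^n$ be generated by the rows of $B$ and the $Y_r$. Then $\dim W/pW\le n$, and the $Y_r$ are independent in $W/pW$. By Nakayama's lemma there is a set $I$ of $n-m$ rows of $B$ which, together with the $Y_r$, generate $W$. Let $B_I'$ be the matrix formed by these $n$ vectors. Then $t\in\ker_jB_I'\subset\ker_jB$. So the following event $\mathcal E_I$ occurs: $|\ker_jB'_I|\le2^n$, and some element of $\mathcal C\cap\ker_jB'_I$ is orthogonal to the $m-1$ rows of $B$ outside $I$.

For fixed $I$, those $m-1$ rows are independent of $B'_I$, so $\P(\mathcal E_I)\le2^n\rho^{m-1}$. There are at most $2^n$ sets $I$. Therefore
\[
\P(\mathcal E)\le(2^8\rho)^{-m}\,4^n\rho^{m-1}\le16\,p^j4^{-n}.
\]
Summing over the classes completes the proof.
\end{proof}

\subsection{Replacing the rows}

\begin{proof}[Proof of Proposition \ref{prop:delta}]
Take $\gamma,\epsilon$ from Lemma \ref{lem:kernel}, and decrease $\epsilon$ so that $\epsilon\le\gamma/4$. Let $j_0$ be the largest integer with $p^{j_0}\le e^{\epsilon n}$. We first treat $j\le j_0$.

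Replace the rows of $A$ by Haar rows, one at a time. All the intermediate matrices are $\alpha$-balanced. At a given step, let $X$ be the row being replaced, let $B$ consist of the other rows, and let $A'$ be the square matrix they form together. The row span of $A'$ modulo $p^j$ depends on $X$ only through its class modulo the row span of $B$. Given $B$, Fourier inversion bounds the distance of this class from uniform by $\sum_{0\ne t\in\ker_jB}e^{-\psi_X(t)}$. By Lemma \ref{lem:kernel}, the step therefore changes the law of the row span by at most
\begin{equation}\label{eq:step}
\P\big(|\ker_jB|>e^{\gamma n/2}\big)+e^{-\gamma n/2}+Ce^{-cn}.
\end{equation}

We have $|\ker_jB|\le p^j|\ker_jA'|\le e^{\gamma n/4}|\ker_jA'|$. For $j=1$, Lemma \ref{lem:eta}(i) gives $\E|\ker_1A'|\le2+\eta_{n,\alpha}(\Z/p\Z)\le C$. Hence $\delta_1\le Ce^{-cn}$.

For $j\ge2$ put $j'=\lceil j/2\rceil<j$. Multiplication by $p^{j'}$ maps $\ker_jA'$ into $\ker_{j'}A'$ with kernel $\ker_{j'}A'$, so $|\ker_jA'|\le|\ker_{j'}A'|^2$. For a Haar matrix $U$, the expected number of kernel vectors of any given order is at most $1$, so $\E|\ker_{j'}U|\le j'+1$. Hence the probability in \eqref{eq:step} is at most
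\[
\P\big(|\ker_{j'}A'|>e^{\gamma n/8}\big)\le\delta_{j'}+(j'+1)e^{-\gamma n/8}.
\]
Adding up the $n$ steps gives $\delta_j\le n\delta_{\lceil j/2\rceil}+Ce^{-cn}$, with constants independent of $j$. After $O(\log n)$ iterations we obtain $\delta_j\le n^{O(\log n)}e^{-cn}$ for all $j\le j_0$.

Finally, let $j>j_0$. If $\ker_{j_0}A$ has no element of order $p^{j_0}$, then $\ker_jA=\ker_{j_0}A$. If $\ker_{j_0}U$ has one such element, then it has at least $p^{j_0}/2$ of them, so by Markov's inequality this has probability at most $2p^{-j_0}$. Hence $\delta_j\le\delta_{j_0}+2p^{-j_0}$. Decreasing $c$ gives the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Let $d$ be finite, and let $H_k$ be the row span of $M_k$ modulo $p^d$, as in Section \ref{sub:window}. Apply Proposition \ref{prop:compare} with $\ell=nd+1$, so that the processes are never stopped. By Lemma \ref{lem:eta}(i) and Proposition \ref{prop:delta}, the infinite trajectory $(H_k)_{k\ge0}$ is within
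\[
C_p(nd+1)(\eta+\sqrt\delta)\le Cde^{-cn}
\]
of the Haar chain. For finite $K$, the hybrid argument and \eqref{eq:Deltadelta} also bound the distance up to time $K$ by $K\delta\le CKe^{-cn}$. Since $H_k$ determines $\Gamma_k/p^d\Gamma_k$, the theorem holds for finite $d$.

The second bound does not depend on $d$. The possible isomorphism types of $\Gamma_k$ form a countable set and are separated by their quotients modulo powers of $p$, so the case $d=\infty$ follows on letting $d\to\infty$. \qed

\end{document}
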